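\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{propalph}[theoalph]{Proposition}
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\partn}[1]{{\smallskip\noindent\textbf{#1.}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\chicrit}{\chi_{\operatorname{crit}}}
\newcommand{\chiinf}{\chi_{\inf}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Phase transitions are dense but exceptional]{Low-temperature phase
transitions in the quadratic family are dense but exceptional}
\author{Claude}
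\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Misiurewicz parameter of the quadratic family, real or complex, is
accumulated by non-recurrent parameters whose geometric pressure has a
first-order phase transition at an inverse temperature prescribed in advance.
For interval maps every value larger than~$1$ can be prescribed, and no other
value occurs at low temperature. Near each real Misiurewicz parameter, the
parameters with such a transition form a set of Hausdorff dimension~$1$. On the
other hand, for Lebesgue almost every real parameter the complex geometric
pressure is real analytic on the whole line, and so is the real one if the map
is topologically exact.
\end{abstract}

\maketitle

\section{Introduction}
By the thermodynamic formalism of Sinai, Ruelle and Bowen, the pressure of a
uniformly hyperbolic map~$f$ for the potential $-t\log|Df|$ is a real analytic
function of the inverse temperature~$t$. For the quadratic maps
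$f_c(z):=z^2+c$ this can fail, and a value of~$t$ at which it fails is called a
phase transition. Makarov and Smirnov explained the transitions at negative~$t$
\cite{MS00}. Przytycki and Rivera-Letelier showed that, for the maps considered
here and assuming transitivity, the pressure can only lose analyticity by
becoming affine \cite{PRL11,PRL19}.

A transition at which the pressure is negative is said to be of \emph{low
temperature}. Following an example of Makarov and Smirnov for conformal Cantor
sets \cite{MS03}, Coronel and Rivera-Letelier found the first quadratic map
with such a transition \cite{CRL13}. Its parameter is real and close to~$-2$,
its critical point is non-recurrent, and the transition is of first order.
They later obtained transitions of infinite order \cite{CRL15} and, for
quadratic-like maps, sensitive dependence of the equilibrium states
\cite{CRL17,CRL19}. All of these maps have the combinatorics introduced
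in~\cite{CRL13}.

This paper asks where in the parameter space low-temperature phase transitions
occur, at which temperatures, and how often. We show that they are dense in
the boundary of the Mandelbrot set and that their temperature can be
prescribed. Among real parameters they have full Hausdorff dimension, but zero
Lebesgue measure.

\subsection{Statements of results}
Let $J_c$ be the Julia set of~$f_c$ and, for real~$c$, put $I_c:=[c,f_c(c)]$.
For an invariant probability measure~$\mu$, let $h(\mu)$ be its entropy and
$\chi(\mu):=\int\log|Df_c|\,d\mu$ its exponent. Put
\[
P^{\K}_c(t):=\sup_\mu\{h(\mu)-t\chi(\mu)\},\qquad
\chiinf^{\K}(c):=\inf_\mu\chi(\mu),
\]
where $\mu$ runs over the measures on~$J_c$ if $\K=\C$, and over those on~$I_c$
if $\K=\R$. A measure attaining the supremum is an \emph{equilibrium state
at~$t$}. Put also
\[
v_k(c):=f_c^k(c),\qquad D_k(c):=|Df_c^k(c)|,\qquad
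\chicrit(c):=\liminf_{k\to\infty}\tfrac1k\log D_k(c).
\]
A parameter of the Mandelbrot set is \emph{Collet--Eckmann} if $\chicrit(c)>0$.
It is \emph{non-recurrent} if $\inf_k|v_k(c)|>0$ and all cycles of~$f_c$ are
repelling, and \emph{Misiurewicz} if $0$ is strictly preperiodic.

For $t_*>0$, let $\cT^{\K}(t_*)$ be the set of non-recurrent parameters~$c$,
real if $\K=\R$, with the following three properties.
\begin{itemize}
\item $P_c^{\K}(t)=-t\chicrit(c)/2<0$ for every $t\ge t_*$.
\item $P_c^{\K}$ is not differentiable at~$t_*$.
\item There is a unique equilibrium state at~$t_*$, and its entropy is positive.
\end{itemize}

\begin{theoalph}\label{t:dense}
Let $c_0$ be a Misiurewicz parameter, and let $U$ be a neighborhood of~$c_0$,
in~$\R$ if $c_0$ is real and in~$\C$ otherwise. Let $\K=\C$, or let $c_0$ be
real and $\K=\R$.
\begin{enumerate}
\item[1.] For every $t_*>\dim_H(J_{c_0}\cap\K)$, the set $U\cap\cT^{\K}(t_*)$
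is nonempty.
\item[2.] If $c_0$ is real, then for every sufficiently large~$t_*$ this set has
Hausdorff dimension~$1$. For $c_0=-2$ this holds for every $t_*\ge2$.
\end{enumerate}
\end{theoalph}

Misiurewicz parameters are dense in the boundary of the Mandelbrot set, so the
parameters with a low-temperature phase transition are dense there too. For
$\K=\R$, the condition in part~1 reads $t_*>1$. It is optimal: such a
transition forces the Collet--Eckmann condition \cite[\S1]{CRL13}, and then the
absolutely continuous invariant measure gives $P^{\R}_c(1)\ge0$. For $\K=\C$,
the range is optimal except perhaps for its endpoint. Indeed, if
$t_*<\dim_H J_{c_0}$, then $P_c^{\C}(t_*)>0$ for all~$c$ near~$c_0$.

\begin{rema}\label{r:real}
If $f_{c_0}$ is topologically exact on~$I_{c_0}$, then the maps we construct
for part~1, and for part~2 when $c_0=-2$, are topologically exact on~$I_c$. If
$c_0$ is real and $\K=\C$, then $P_c^{\R}$ also has a first-order
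low-temperature phase transition, at some $t\le t_*$. It has an equilibrium
state there, which is unique in the topologically exact case. See
\S\ref{ss:real} for the proofs. Thus the Main Theorem of~\cite{CRL13} is
contained in the case $c_0=-2$.
\end{rema}

The next result shows that dimension~$1$ cannot be improved to positive measure.

\begin{theoalph}\label{t:typical}
For Lebesgue almost every~$c$ in $[-2,1/4]$ the following properties hold.
\begin{enumerate}
\item[1.] The function $P_c^{\C}$ is real analytic on~$\R$. If $f_c$ is
topologically exact on~$I_c$, then so is~$P_c^{\R}$.
\item[2.] If $f_c$ is not hyperbolic, then $\chiinf^{\R}(c)<\chicrit(c)/2$, and
each of the infima $\chiinf^{\R}(c)$ and $\chiinf^{\C}(c)$ is attained.
\end{enumerate}
\end{theoalph}

Dobbs \cite{Dob09} reports a conjecture of Pesin: near each Misiurewicz
parameter there should be a set of positive measure on which the pressure is
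analytic everywhere. Dobbs shows that lack of transitivity is an obstruction.
By Theorem~\ref{t:typical}, it is the only obstruction for almost every
parameter. We do not know whether the complex parameters with a
low-temperature phase transition have Hausdorff dimension~$2$.

\subsection{Notes and references}
The idea that the pressure at low temperature is governed by a series of
derivatives along the critical orbit comes from \cite{MS03,CRL13}.
Lemmas~\ref{l:slow}, \ref{l:excursion} and~\ref{l:critical} are versions, at an
arbitrary base parameter, of arguments in \cite[\S\S6, 7]{CRL13}. The
rescalings in \S\ref{s:parameters} are those of \cite{DH85,Tan90,McM00}.
Lemma~\ref{l:key} is due to Przytycki, Inoquio-Renteria and Rivera-Letelier for
rational maps and $t\ge0$ \cite{IRRL12}, and we adapt their proof. Bound periods
come from \cite{BC85}, and parameter intervals like those in
Lemma~\ref{l:window} are used in \cite{GS14}. Invariance principles in parameter
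space were proved in \cite{Sch15} for piecewise expanding maps, and
in~\cite{ABP} for H\"older observables on a set of quadratic parameters of
positive measure. We need a weaker conclusion, but for the unbounded observable
$\log|Df_c|$ and for almost every parameter, so we prove it directly.

\subsection{Organization}
After some preliminaries in \S\ref{s:preliminaries}, we construct in
\S\ref{s:parameters} parameters whose critical orbit has a prescribed itinerary
in a horseshoe. In \S\ref{s:reduced} we reduce Theorem~\ref{t:dense} to two
propositions. The point of the reduction is that a perturbation can halve the
least exponent while hardly raising the pressure at~$t_*$. Repeating this brings
every admissible temperature within reach. The two propositions are proved in
\S\S\ref{s:series}, \ref{s:tuning}, where we steer the critical orbit so that
the Poincar\'e series diverges exactly at~$t_*$.

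Theorem~\ref{t:typical} is proved in \S\ref{s:typical}, which depends only on
\S\ref{s:preliminaries}. A phase transition would force
$\log D_n-n\chicrit$ to stay above $-O(\log n)$. We show that, for almost every
parameter, this sequence drops below $-\sqrt n$ infinitely often.

\section{Preliminaries}\label{s:preliminaries}
We omit~$c$ from the notation when it is clear. The letter~$C$ denotes constants
larger than~$1$ that may change from line to line, and $a\asymp b$ means
$C^{-1}\le a/b\le C$. Put $Z:=\overline{B(0,3)}$. For $|c|\le5/2$ we have
$f^{-1}(Z)\subset Z$, and $|Df|\le6$ on~$Z$. If $c$ is real and $t\ge0$, then
replacing $I_c$ by the interval $J_c\cap\R$ does not change $P_c^{\R}(t)$: this
only adds a fixed point of maximal exponent.

\subsection{Collet--Eckmann maps}\label{ss:CE}
We use the following facts about a Collet--Eckmann parameter~$c$.

\partn{P1} All cycles are repelling and $\chiinf^{\C}(c)>0$. For $x$ in~$J_c$,
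the components of $f^{-n}(B(x,1/C))$ have diameter at most $Ce^{-n/C}$
\cite{PRLS03}.

\partn{P2} $P_c^{\K}(t)$ is the supremum of the pressures of the transitive
expanding repellers~$X$ in $J_c$, or in~$I_c$; see \cite{PRLS04}, and
\cite{PRL19} applied to each basic set. For every~$x$ in~$X$, the pressure
of~$X$ is the exponential growth rate of
$\sum_{y\in X\cap f^{-n}(x)}|Df^n(y)|^{-t}$. Since repellers persist, for $t>0$
the function $c'\mapsto P^{\K}_{c'}(t)$ is lower semicontinuous at~$c$.

\partn{P3} If $c$ is real, there is a cycle~$\cA_c$ of intervals with disjoint
interiors, each with a topologically exact return map. Their endpoints are among
the~$v_k$, and one of them, the \emph{central} one, has~$0$ in its interior.
The set~$\cA_c$ carries an ergodic absolutely continuous invariant probability
measure, whose entropy equals its exponent. The real preimages of~$0$ are dense
in $J_c\cap\R$. See \cite{dMvS93}. If $c$ is not real, we put $\cA_c:=J_c$.

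\partn{P4} Let $\K=\C$, or let $f$ be topologically exact on~$I_c$ and $\K=\R$.
Then $P_c^{\K}$ is real analytic on the set of those~$t$ for which
$P_c^{\K}(t)>\sup_\mu(-t\chi(\mu))$, see \cite[Main Theorem]{PRL11} and
\cite[Theorem~A]{PRL19}.

\subsection{Branches}
A \emph{branch of order~$n$} is a holomorphic inverse branch of~$f^n$ defined on
a disk. It is \emph{real} if it commutes with complex conjugation.

\begin{lemm}\label{l:IFS}
Let $\phi_1,\dots,\phi_L$ be branches of orders $m_1,\dots,m_L$, each mapping a
disk~$B$ into a compact subset of~$B$. If $\K=\R$, assume that they are real
and that $B\cap\R\subset I_c$. Suppose $f^{m_j-m_i}\circ\phi_j\ne\phi_i$
whenever $i\ne j$ and $m_j\ge m_i$. If
$\sum_ie^{-m_ip}\inf_B|D\phi_i|^t>1$, then $P^{\K}_c(t)>p$.
\end{lemm}
\begin{proof}
By hypothesis, a composition of the~$\phi_i$ determines its innermost factor,
and hence all of its factors. The total weight of the compositions with~$\ell$
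factors grows exponentially with~$\ell$, and they have $O(\ell)$ different
orders. So for some~$n$ the compositions of order~$n$ have total weight larger
than~$1$. Being distinct branches of the same order, they have disjoint images.
Thus they generate a repeller of~$f^n$ of pressure larger than~$np$.
\end{proof}

\subsection{Non-recurrent maps}
Let $\cN_r$ be the set of parameters of the Mandelbrot set such that
$|v_k|\ge r$ for all $k\ge0$. For $c$ in~$\cN_r$, every branch defined near~$0$
extends to $B(0,r)$ and omits the value~$0$.

Let $c_0$ be non-recurrent and let $\rho>0$. By Ma\~n\'e's theorem
\cite{Man93} and compactness, there is~$C$ such that for every~$c$ near~$c_0$,
\begin{equation}\label{e:mane}
|Df_c^n(z)|\ge C^{-1}e^{n/C}
\quad\text{if } z,\dots,f_c^{n-1}(z)\in Z\setminus B(0,\rho).
\end{equation}
In particular, the parameters of~$\cN_r$ near~$c_0$ are Collet--Eckmann and
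non-recurrent.

\begin{lemm}\label{l:binding}
Given a non-recurrent~$c_0$ and $r>0$, there is $\eps_0$ in $(0,r/20)$ such that
the following holds for~$c$ near~$c_0$. If $|v_j|\ge r$ and
$|f^{j+1}(y)-v_j|\le\eps_0$ for $0\le j<k$, then
\[
|f^{k+1}(y)-v_k|\asymp|y|^2D_k
\quad\text{and}\quad
|Df^{k+1}(y)|\asymp|y|D_k .
\]
\end{lemm}
\begin{proof}
Put $d_j:=|f^{j+1}(y)-v_j|$. Then $d_0=|y|^2$ and
$d_{j+1}=d_j|f^{j+1}(y)+v_j|$. Both $d_{j+1}/d_j$ and $|Df(f^{j+1}(y))|$ are of
the form $2|v_j|(1+O(d_j/r))$. If $\eps_0$ is small, then \eqref{e:mane} gives
$d_j\le Ce^{-(k-j)/C}$. So the product of the error factors is bounded above
and below.
\end{proof}

\section{Parameters}\label{s:parameters}
In this section we build horseshoes near the critical point, and then parameters
whose critical orbit falls into them. When the base parameter is real, all the
branches we choose and all the perturbations we make are real.

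\subsection{Loops}
For non-recurrent~$c$, put $r(c):=\inf_k|v_k|$ and $B_c:=B(0,r(c)/2)$. A
\emph{loop} is a branch~$\phi$, real if $c$ is real, such that
$\phi(\overline{B_c})\subset\frac12B_c$. If its order is~$m$, its
\emph{exponents} are the values of $-\frac1m\log|D\phi|$ on~$\overline{B_c}$.
A family of~$q$ loops of order~$m$ generates a repeller in~$\cA_c$, which
carries an ergodic measure of entropy $\frac1m\log q$.

Let $\sM_c^+$ be the set of ergodic measures of positive entropy on~$\cA_c$, and
let $\chi_*(c)$ be the infimum of their exponents.

\begin{lemm}\label{l:slow}
If $c$ is non-recurrent, then $\chi_*(c)\le\chicrit(c)/2$. In particular,
$P_c^{\K}(t)\ge-t\chicrit(c)/2$ for $t>0$.
\end{lemm}
\begin{proof}
By \eqref{e:mane} there is $\eps>0$ such that for each~$k$ there is a
branch~$\psi_k$ of order~$k$ on $B(v_k,\eps)$, with $\psi_k(v_k)=c$ and
$|D\psi_k|\asymp D_k^{-1}$. If $c$ is real, then $\psi_k>c$ on one of the two
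halves of $(v_k-\eps,v_k+\eps)$, and that half lies in~$I_c$. By the density of
the preimages of~$0$, P1 and compactness, there is a branch~$g$ of order bounded
independently of~$k$ that maps $\overline{B_c}$ into $B(v_k,\eps)$. If $c$ is
real, we take~$g$ real, with $g(0)$ in that half. The image of~$g$ omits~$v_k$.

The two maps $\pm\sqrt{\psi_k\circ g-c}$ are branches of order $k+O(1)$ with
values $O(D_k^{-1/2})$. So they are loops for large~$k$, and their derivatives
are at least $C^{-1}D_k^{-1/2}$ in modulus. They give a measure in~$\sM_c^+$ of
exponent at most $\frac1{2k}\log(CD_k)$.
\end{proof}

\begin{lemm}\label{l:linking}
Let $c$ be Misiurewicz, $\mu$ in~$\sM_c^+$ and $\eps>0$. For some arbitrarily
large~$m$, there are at least $e^{m(h(\mu)-\eps)}$ loops of order~$m$ with
exponents within~$\eps$ of~$\chi(\mu)$.
\end{lemm}
\begin{proof}
Take $x$ in the support of~$\mu$ and outside the finite postcritical set. By
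exactness, $x$ has a preimage in $\frac14B_c\cap\cA_c$. So for a small disk~$B'$
centered at~$x$, there is a branch~$g_1$ mapping $2B'$ into $\frac12B_c$. There
is also a branch~$g_2$ mapping $\overline{B_c}$ into~$B'$.

For infinitely many~$n$, consider the points~$y$ of $B'\cap f^{-n}(B')$ with
$|\frac1n\log|Df^n(y)|-\chi(\mu)|<\eps/2$. They have measure at least
$\mu(B')^2/2$. If $B'$ is small, all of its pull-backs are univalent, uniformly
small, and of bounded distortion. By Katok's entropy formula \cite{Kat80}, these
points lie in the images of at least $e^{n(h(\mu)-\eps/2)}$ branches~$g$ of
order~$n$ on~$B'$. For large~$n$ we have $g(B')\subset2B'$, and the maps
$g_1\circ g\circ g_2$ are the desired loops.
\end{proof}

\subsection{Prescribing the critical orbit}\label{ss:coding}
Fix a Misiurewicz parameter~$c_0$ and put $B:=B_{c_0}$.

\begin{lemm}\label{l:gamma}
There are $r>0$ and, for infinitely many~$N$, univalent maps
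$\gamma_N\colon B\to\C$, real if $c_0$ is real, that converge uniformly to the
constant~$c_0$ and have the following properties. We have
$|D\gamma_N|\asymp D_N(c_0)^{-1}$. For $z$ in~$B$ and $c=\gamma_N(z)$, we have
$D_k(c)\asymp D_k(c_0)$ for $k\le N$. Moreover, there is a branch~$\psi$
of~$f_c$ of order~$N$ on~$B$ such that $\psi(z)=c$ and such that
$f_c^k(\psi(B))$ is disjoint from $B(0,r)$ for $0\le k<N$.
\end{lemm}
\begin{proof}
Let $v_l(c_0)$ be periodic of period~$s$. Let $\lambda(c)$ be the multiplier of
its continuation, and let $\Psi_c$ be a linearizing parametrization of a small
neighborhood of that point, holomorphic in~$c$. The function
$\zeta(c):=\Psi_c^{-1}(v_l(c))$ has a simple zero at~$c_0$ \cite{DH85}. Choose a
branch~$g$, of some order~$m_0$, that maps $\frac32\overline B$ into the image
of~$\Psi_{c_0}$. Let $g_c$ be its continuation and put $N:=l+sj+m_0$.

In the variable $\xi=\zeta'(c_0)\lambda(c_0)^j(c-c_0)$, the function
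$\lambda(c)^j\zeta(c)$ converges locally uniformly to~$\xi$ as $j\to\infty$. So
for large~$j$ the equation $\lambda(c)^j\zeta(c)=\Psi_c^{-1}(g_c(z))$ defines a
univalent map $c=\gamma_N(z)$, with derivative comparable to
$|\lambda(c_0)|^{-j}\asymp D_N(c_0)^{-1}$. Let $\psi$ be
$\Psi_c(\lambda(c)^{-j}\Psi_c^{-1}(g_c(\cdot)))$, followed by the branch of
order~$l$ that sends $v_l(c)$ to~$c$. Apart from the last~$m_0$ of them, the
sets $f_c^k(\psi(B))$ are close to the postcritical set of~$f_{c_0}$. The
last~$m_0$ stay away from~$0$ because $g$ is a branch. Finally, the estimate
of~$D_k(c)$ follows from $\lambda(c)^j/\lambda(c_0)^j\to1$.
\end{proof}

Now fix finitely many distinct loops~$\phi_i$ of~$f_{c_0}$ of the same
order~$m$. They continue holomorphically to nearby parameters as branches
$\phi_{i,c}$ that map $\overline B$ to disjoint subsets of~$\frac12B$. Reduce~$r$
so that $r\le r(c_0)$ and so that the sets $f_c^k(\phi_{i,c}(B))$, for
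$0\le k<m$, avoid $B(0,r)$. For a sequence of indices~$\omega$, put
\[
\pi_c(\omega):=\lim_{j\to\infty}
\phi_{\omega_1,c}\circ\cdots\circ\phi_{\omega_j,c}(0).
\]
This is a bounded holomorphic function of~$c$. Hence, for large~$N$, the map
$z\mapsto\pi_{\gamma_N(z)}(\omega)$ is a contraction of~$\frac12\overline B$,
with a Lipschitz constant that tends to~$0$ as $N\to\infty$. Let $z_N(\omega)$
be its fixed point and put $c_N(\omega):=\gamma_N(z_N(\omega))$. For this
parameter we have $v_N=\pi_c(\omega)$.

\begin{lemm}\label{l:coding}
For large~$N$ the following hold, with constants independent of~$N$.
\begin{enumerate}
\item[1.] The parameter $c=c_N(\omega)$ is in~$\cN_r$, and it is Misiurewicz if
$\omega$ is constant.
\item[2.] Suppose $\omega$ and $\omega'$ have the same first~$j$ symbols, and put
$c':=c_N(\omega')$ and $k:=N+jm$. Then $D_i(c)\asymp D_i(c')$ for $i\le k$, and
$|c-c'|\le C/D_k(c)$. If $\omega_{j+1}\ne\omega'_{j+1}$, then
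$|c-c'|\asymp1/D_k(c)$.
\item[3.] The set $\cA_c$ contains the repeller generated by the~$\phi_{i,c}$.
If $c_0$ is real and $f_{c_0}$ is topologically exact on~$I_{c_0}$, then $f_c$
is topologically exact on~$I_c$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part~1 holds by construction. For part~2, the contraction property gives
$|z_N(\omega)-z_N(\omega')|\asymp|\pi_c(\omega)-\pi_c(\omega')|$. By Koebe's
theorem this is at most $C/|Df_c^{jm}(v_N)|$, and it is comparable to this
number if the next symbols differ. Applying~$\gamma_N$ gives the estimates of
$|c-c'|$. For $i\le j$, the points $v_{N+im}(c)$ and $v_{N+im}(c')$ are within
$C(e^{-(j-i)/C}+|c-c'|)$ of each other. These bounds have a bounded sum, so the
derivatives are comparable.

For part~3 we may assume that $c_0$ is real. By P3, the central interval
of~$\cA_c$ contains $(-r,r)$. Some iterate of $(-r,r)$ under~$f_{c_0}$ is the
central interval of~$\cA_{c_0}$. So, for large~$N$, one interval of~$\cA_c$
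contains any given compact subset of the interior of that central interval, and
in particular $\overline B\cap\R$. In the exact case it also has the orientation
reversing fixed point in its interior, so the cycle has a single interval.
\end{proof}

\subsection{Tips of small copies}
The next lemma is only needed for part~2 of Theorem~\ref{t:dense}.

\begin{lemm}\label{l:tips}
Every real Misiurewicz parameter~$c_0$ is accumulated by real Misiurewicz
parameters~$c$ whose absolutely continuous invariant measure has exponent less
than $2\chiinf^{\C}(c)$.
\end{lemm}
\begin{proof}
Let $c=\gamma_N(z)$ with $z$ real, and put $n:=N+1$. Near~$0$, the map
$G:=f_c^n$ equals $\Gamma(x^2)$, where $\Gamma(u):=\psi^{-1}(c+u)$ is univalent
onto~$B$. We have $\Gamma(0)=z$, and $b:=\Gamma'(0)$ satisfies
$|b|\asymp D_N(c_0)$. While $bz$ stays bounded, Koebe's theorem gives
$G(z)+z=z(2+bz+o(1))$ as $N\to\infty$. So we can choose~$z$ with $bz=-2+o(1)$
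and $G(z)=-z$. Then $G$ fixes~$-z$, with multiplier $4+o(1)$, and it maps
$[-|z|,|z|]$ onto itself as a full unimodal map. Thus $c$ is Misiurewicz, and
$\cA_c$ is the orbit of this interval.

Fix a small $\delta>0$, and then take $N$ large. We estimate the derivative of
the first return map to $B(0,\delta)$ in the metric
$\varrho(x):=|x^2-z^2|^{-1/2}$. Let $W$ be the set of points~$x$ with $x^2$ in
$\Gamma^{-1}(B(0,\delta))$. For $x$ in~$W$ and $u:=x^2$, we have
\[
|DG(x)|\frac{\varrho(G(x))}{\varrho(x)}
=2|\Gamma'(u)|\left|\frac{\Gamma(u)-\Gamma(0)}{u}\cdot
\frac{\Gamma(u)-\Gamma(z^2)}{u-z^2}\right|^{-1/2}.
\]
By Koebe's theorem this lies in $[1.8,2.2]$. In particular, the absolutely
continuous measure has exponent at most $\frac1n\log2.2$.

Now let $x$ in $J_c\cap B(0,\delta)\setminus W$ have first return time~$m$. Then
$|x|\ge C^{-1}(\delta/|b|)^{1/2}\ge2|z|$. Let $k\le N$ be least with
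$|f^{k+1}(x)-v_k|>\eps_0$, and put $k:=N$ if there is no such integer. In both
cases $w:=f^{k+1}(x)$ lies outside $B(0,\delta)$ and $|w-v_k|\ge|w|/C$. So
Lemma~\ref{l:binding} gives $|x||Df^{k+1}(x)|\ge|w|/C$.

Put $j:=m-k-1$. We claim that $|w||Df^j(w)|\ge1/C$, with $C$ independent
of~$\delta$. For $f_{c_0}$ the analogous bound follows from Koebe's theorem,
because branches on~$2B$ omit~$0$. For $c$ near~$c_0$, it follows by continuity
when $j$ is bounded, and from \eqref{e:mane} when $j$ is large. Combining the
claim with \eqref{e:mane}, we get
\[
|Df^m(x)|\frac{\varrho(f^m(x))}{\varrho(x)}\ge\frac{|x||Df^m(x)|}{4\delta}
\ge\max\{4,\,C_\delta^{-1}e^{(m-n)/C_\delta}\}\ge2^{m/n}.
\]
By Birkhoff's theorem, every ergodic measure that charges $B(0,\delta)$ and does
not charge~$-z$ has exponent at least $\frac1n\log1.8$. The same bound holds for
the cycle of~$-z$ and, by \eqref{e:mane}, for measures that do not charge
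$B(0,\delta)$. Since $1.8^2>2.2$, the lemma follows.
\end{proof}

\section{Reduced statements}\label{s:reduced}
We deduce Theorem~\ref{t:dense} from the two propositions below. They are proved
in \S\ref{s:series} and \S\ref{s:tuning}, respectively.

\begin{propalph}\label{p:stability}
Let $c_1$ in~$\cN_r$ be Misiurewicz, let $t>0$ and $p>P_{c_1}^{\K}(t)$, and let
$(b_k)$ be a summable sequence. If $c$ in~$\cN_r$ is sufficiently close
to~$c_1$, real if $\K=\R$, and satisfies $e^{-kp}D_k(c)^{-t/2}\le b_k$ for
all~$k$, then $P^{\K}_c(t)\le p$.
\end{propalph}

\begin{propalph}\label{p:tuning}
Let $c_1$ be Misiurewicz, and let $t,\chi>0$ satisfy $P^{\K}_{c_1}(t)<-t\chi/2$.
Suppose that $\mu_-,\mu_+$ in~$\sM_{c_1}^+$ have exponents
$\chi_-<\chi<\chi_+$. Then for every neighborhood~$U$ of~$c_1$, in~$\R$ if $c_1$
is real,
\[
\dim_H\bigl(U\cap\cT^{\K}(t)\bigr)\ge
\frac{h(\mu_+)}{\chi}\cdot\frac{\chi-\chi_-}{\chi_+-\chi_-}>0 .
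\]
\end{propalph}

The next lemma produces the slow measure~$\mu_-$.

\begin{lemm}\label{l:halving}
Let $c_0$ be Misiurewicz, and let $t,\chi>0$ satisfy $P^{\K}_{c_0}(t)<-t\chi/2$.
Let $\mu$ in~$\sM_{c_0}^+$ satisfy $\chi(\mu)>\chi$, and let $\eps>0$. Then there
is a Misiurewicz parameter~$c$ within~$\eps$ of~$c_0$, real if $c_0$ is, such
that
\[
P_c^{\K}(t)<-t\chi/2\quad\text{and}\quad\chi_*(c)<\chi(\mu)/2+\eps .
\]
Moreover, some $\mu'$ in~$\sM_c^+$ satisfies $h(\mu')>h(\mu)-\eps$ and
$|\chi(\mu')-\chi(\mu)|<\eps$.
\end{lemm}
\begin{proof}
By Lemma~\ref{l:slow} we have $\chicrit(c_0)>\chi$. Fix $\chi'>\chi$ smaller
than both $\chicrit(c_0)$ and $\chi(\mu)$. Take the loops given by
Lemma~\ref{l:linking} with a small error, and let $c=c_N(\omega)$ with $\omega$
constant and $N$ large. Then $D_k(c)\ge e^{k\chi'}/C$ for all~$k$, with $C$
independent of~$N$. Proposition~\ref{p:stability}, with $p$ slightly smaller
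than $-t\chi/2$, gives the first inequality. The second follows from
Lemma~\ref{l:slow}, since $\chicrit(c)$ is close to~$\chi(\mu)$. Finally, the
repeller generated by the loops carries the measure~$\mu'$, by part~3 of
Lemma~\ref{l:coding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
\partn{1} Every ergodic measure on $J_{c_0}\cap\K$ satisfies
$h(\mu)\le\chi(\mu)\dim_H(J_{c_0}\cap\K)$. So P1 gives $P^{\K}_{c_0}(t_*)<0$.
Choose $\chi$ in $(0,\chi_*(c_0))$ such that $P^{\K}_{c_0}(t_*)<-t_*\chi/2$.

Suppose that $c_i$ is a Misiurewicz parameter in the interior of~$U$ that
satisfies this last inequality, and that $\chi_*(c_i)>\chi$. Apply
Lemma~\ref{l:halving} to a measure of exponent less than $\frac43\chi_*(c_i)$.
We obtain another such parameter~$c_{i+1}$, with
$\chi_*(c_{i+1})\le\frac23\chi_*(c_i)$ and with a measure in~$\sM^+_{c_{i+1}}$
of exponent larger than~$\chi$. After finitely many steps we have
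$\chi_*(c_i)\le\chi$. If we then increase~$\chi$ slightly,
Proposition~\ref{p:tuning} applies to~$c_i$.

\partn{2} Take $c_1$ in the interior of~$U$ as in Lemma~\ref{l:tips}. Let $\mu$
be its absolutely continuous measure and put $\chi_1:=\chi(\mu)=h(\mu)$. Since
$P^{\C}_{c_1}(t)\le\log2-t\chiinf^{\C}(c_1)$, for every large~$t_*$ we have
$P^{\C}_{c_1}(t_*)\le-t_*\chi_1/2$. If $c_0=-2$, take $c_1=-2$ instead. Then
$\chi_1=\log2$ and $P^{\C}_{-2}(t)=(1-t)\log2$ for $t\ge0$, so the same
inequality holds for all $t_*\ge2$.

For small $\eps>0$, put $\chi:=(1-\eps)\chi_1$. Lemma~\ref{l:halving} gives a
parameter near~$c_1$ to which Proposition~\ref{p:tuning} applies, with
$\chi_-<\frac23\chi_1$, $|\chi_+-\chi_1|<\eps\chi_1$ and
$h(\mu_+)>(1-\eps)\chi_1$. So the dimension is at least $1-O(\eps)$.
\end{proof}

\section{Estimating the Poincar\'e series}\label{s:series}
Fix a non-recurrent parameter~$c_1$ in~$\cN_r$, and numbers $t>0$ and~$p$. In
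this section, $c$ and~$c'$ denote parameters of~$\cN_r$ close to~$c_1$, real if
$\K=\R$, and constants do not depend on them. All preimages are taken in~$\K$.
Put
\[
a_k:=e^{-kp}D_k^{-t/2},\qquad w_n(y):=e^{-np}|Df^n(y)|^{-t},\qquad
Y:=\overline{B(0,r/4)}\cap\K .
\]

Branches on $B(0,r)$ omit~$0$. So by Koebe's theorem, a pull-back of
$B(0,2\rho)$ that meets this disk has diameter $O(\rho^2/r)$. Fix $\rho\le r/8$
with $\rho/r$ small. Let $V$ be the component of
$\bigcup_{n\ge0}f^{-n}(B(0,\rho))$ containing~$0$, with its holes filled. Then
$B(0,\rho)\subset V\subset B(0,2\rho)$, and $V$ is nice: the orbit
of~$\partial V$ never enters~$V$, see \cite{RL07,Dob11}. We assume throughout
that
\begin{equation}\label{e:star}
\begin{gathered}
h(\mu)-t\chi(\mu)<p\ \text{ for every ergodic measure $\mu$ of $f_{c_1}$}\\
\text{on $J_{c_1}\cap\K$ with $\mu(B(0,\rho/8))=0$.}
\end{gathered}
\end{equation}
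This holds, for instance, if $p>P_{c_1}^{\K}(t)$.

\subsection{Excursions}
For $x$ in $Z\cap\K$, let $O_n(x)$ be the sum of $w_n(y)$ over the points $y$
of $f^{-n}(x)$ with $f^j(y)\notin B(0,\rho/4)$ for $0\le j<n$. For $x$ in~$Y$,
let $E_n(x)$ be the sum of $w_n(y)$ over the points~$y$ of $Y\cap f^{-n}(x)$
with $f^j(y)\notin B(0,\rho/4)$ for $0<j<n$.

\begin{lemm}\label{l:excursion}
There is $\kappa<1$ such that $O_n\le C\kappa^n$ and
$E_n\le C\sum_{k<n}a_k\kappa^{n-k}$.
\end{lemm}
\begin{proof}
Consider first the sum~$O_n$ for~$c_1$, with $\rho/8$ in place of~$\rho/4$. The
points it counts are $(n,\rho/8)$-separated. By the usual proof of the
variational principle, its supremum grows at a rate of at most
$h(\mu)-t\chi(\mu)-p$, for some measure~$\mu$ as in \eqref{e:star}. So the
supremum is less than~$1/4$ for some~$n$. For that~$n$ we have $\sup O_n\le1/2$
for all~$c$ near~$c_1$. Since $\sup O_n$ is submultiplicative, the first bound
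follows.

Let $y$ be counted in $E_n(x)$, and let $k$ be least with
$|f^{k+1}(y)-v_k|>\eps_0$. We have $k<n$, because $|x-v_{n-1}|\ge r/2$. By
Lemma~\ref{l:binding}, $|y|^2D_k\asymp1$ and hence
$|Df^{k+1}(y)|\asymp D_k^{1/2}$. The point $f^{k+1}(y)$ is counted in
$O_{n-k-1}(x)$. Together with~$k$, it determines~$y$ up to sign, since at most
one preimage of a point is within~$\eps_0$ of~$v_j$. This gives the second
bound.
\end{proof}

\subsection{Comparing two parameters}
The Poincar\'e series is the function on~$Y$ given by
\[
H(x):=\sum_{n\ge0}\ \sum_{y\in f^{-n}(x)}w_n(y).
\]
If $H(0)$ is finite, then by Koebe's theorem $H\asymp H(0)$ on~$Y$, and $H$ has
Lipschitz constant at most $CH(0)$. In this case $P_c^{\K}(t)\le p$ by P2: use
$H$ for the repellers that meet~$Y$, and $O_n$ for the others.

Fix a Lipschitz function $\theta\colon\C\to[0,1]$ that equals~$1$ on
$B(0,\rho/2)$ and vanishes outside $B(0,\rho)$. For a function~$\varphi$ on~$Y$,
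put
\begin{align*}
R_n\varphi(x)&:=\sum_{y\in f^{-n}(x)}w_n(y)\,\theta(y)\varphi(y)
\prod_{j=1}^{n-1}\bigl(1-\theta(f^j(y))\bigr),
\qquad R:=\sum_{n\ge1}R_n,\\
H^0(x)&:=\sum_{n\ge0}\ \sum_{y\in f^{-n}(x)}w_n(y)
\prod_{j=0}^{n-1}\bigl(1-\theta(f^j(y))\bigr).
\end{align*}
Expanding $1=\theta+(1-\theta)$ at every point of each orbit, we get
\[
H=\sum_{\ell\ge0}R^\ell H^0=H^0+RH .
\]
We have $R_n1\le E_n$ and $1\le H^0\le C$. The function $H^0$ depends
continuously on~$c$ in the uniform norm, and so does $R_n\varphi$ for each~$n$
and each continuous~$\varphi$.

\begin{lemm}\label{l:comparison}
Suppose that $H:=H_c$ is finite and that $R_{c'}H\le R_cH+1/4$. Then
$H_{c'}\le2H$. If in addition $R_{c'}H\ge R_cH+\eta$ for some $\eta>0$, and if
$c$ and~$c'$ are close enough to~$c_1$ in terms of~$\eta$, then
$H_{c'}\ge(1+\eta/C)H$.
\end{lemm}
\begin{proof}
We may assume $|H^0_c-H^0_{c'}|\le1/4$. Then
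$R_{c'}H\le H-H_c^0+1/4\le H-H^0_{c'}/2$. Iterating gives $H_{c'}\le2H$, and
hence $R_{c'}^\ell H\to0$. In the second case we may assume
$|H^0_c-H^0_{c'}|\le\eta/2$. Then $H\le R_{c'}H+(1-\eta/C)H^0_{c'}$, and
iterating gives $H\le(1-\eta/C)H_{c'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:stability}]
For large~$n$, every branch~$\phi$ of~$f_{c_1}$ of order~$n$ with $\phi(0)\in Y$
maps $\overline{B(0,r/2)}$ into $B(0,r/2)$. By Lemma~\ref{l:IFS} and Koebe's
theorem,
\[
\sum_{y\in Y\cap f_{c_1}^{-n}(0)}w_n(y)\le Ce^{n(P^{\K}_{c_1}(t)-p)}.
\]
The sum over~$n$ of the left side bounds $\sum_{\ell\ge1}R^\ell_{c_1}1(0)$, so
$H:=H_{c_1}$ is finite. By Lemma~\ref{l:excursion}, the tails of
$\sum_nR_{n,c}H$ are small uniformly in the parameters~$c$ with
$a_k(c)\le b_k$. So $R_cH\le R_{c_1}H+1/4$ for such~$c$ near~$c_1$. By
Lemma~\ref{l:comparison} the series $H_c$ is finite, and therefore
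$P_c^{\K}(t)\le p$.
\end{proof}

\begin{lemm}\label{l:matching}
If $\delta:=nD_n(c)|c-c'|$ is sufficiently small, then for $j\le n$ and every
Lipschitz function~$\varphi$,
\[
|R_{j,c'}\varphi-R_{j,c}\varphi|\le
C\delta\,\|\varphi\|_{\operatorname{Lip}}\,E_{j,c}.
\]
\end{lemm}
\begin{proof}
Let $\Omega$ be the complex disk of center~$c$ and radius $\eps/D_n(c)$, with
$\eps$ small. For $\tilde c$ in~$\Omega$, the numbers
$e_j:=|v_j(\tilde c)-v_j(c)|$ satisfy
$e_{j+1}\le(2|v_j|+e_j)e_j+|\tilde c-c|$. By induction and \eqref{e:mane}, we
get $e_j\le C|\tilde c-c|D_j\le C\eps e^{-(n-j)/C}$ for $j\le n$. So every
branch~$\phi$ of order $j\le n$ on $B(0,r/2)$ continues holomorphically
over~$\Omega$. For real parameters, real branches correspond to real branches.

These branches take values in~$Z$, and $6^{-n}\le|D\phi|\le C$ on~$Y$. By the
Cauchy estimates, when we pass from~$c$ to~$c'$ the points of each orbit move by
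$O(\delta/n)$, and $\log|D\phi|$ changes by $O(\delta)$. So the product of the
cutoff factors changes by $O(\delta)$. This product vanishes for both
parameters unless the orbit for~$c$ is counted in~$E_{j,c}$.
\end{proof}

\subsection{The critical case}
\begin{lemm}\label{l:critical}
Suppose $P_c^{\K}(t)\le p$, $H_c(0)=\infty$ and $\sum_kka_k(c)<\infty$. Then
$P_c^{\K}(t)=p$, there is a unique equilibrium state at~$t$, and its entropy is
positive.
\end{lemm}
\begin{proof}
Let $F$ be the first return map to $V\cap\K$, and let $\tau$ be the return time.
The inverse branches of~$F$ extend to $B(0,r)$ and are uniform contractions
of~$V$. So $F$ is coded by a full shift on countably many symbols, on which
$\Phi:=-t\log|DF|-p\tau$ is H\"older continuous. By Lemma~\ref{l:excursion}, the
sum of $\tau\sup e^\Phi$ over the branches is at most $C\sum_nnE_n(0)<\infty$.

Let $\sP$ be the pressure of~$\Phi$. If $\sP>0$, then a finite subsystem and
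Abramov's formula give $P_c^{\K}(t)>p$. If $\sP<0$, then cutting orbits at their
visits to~$V$ and using the bound on~$O_n$ gives $H_c(0)<\infty$. So $\sP=0$.

By \cite[Chapter~2]{MU03}, the potential $\Phi$ has an invariant Gibbs state,
which is its unique equilibrium state and has positive entropy. The summability
above shows that $\tau$ is integrable for it. By Abramov's formula, it spreads
to an invariant probability measure~$\mu$ of~$f$ with $h(\mu)>0$ and
$h(\mu)-t\chi(\mu)=p$.

It remains to prove uniqueness. A measure that does not charge~$V$ lives on an
expanding set, so the bound on~$O_n$ gives $h-t\chi\le p+\log\kappa$ for it.
Thus every ergodic equilibrium state charges~$V$. It therefore induces an
equilibrium state of~$\Phi$, and so it equals~$\mu$.
\end{proof}

\section{Tuning the temperature}\label{s:tuning}
We now prove Proposition~\ref{p:tuning}. The critical orbit will mostly follow
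fast loops, along which $a_k$ decays. From time to time it follows a slow loop,
for just long enough to multiply the Poincar\'e series by a definite factor.

\subsection{Proof of Proposition~\ref{p:tuning}}
Put $p:=-t\chi/2$, so that $a_k=(e^{k\chi}/D_k)^{t/2}$. Fix a small $\eps>0$. By
Lemma~\ref{l:linking}, and after taking compositions, there are loops
$\phi_0,\dots,\phi_q$ of~$f_{c_1}$ of a common order~$m$, with $q\ge3$ and
$\log q\ge m(h(\mu_+)-\eps)$. The exponents of~$\phi_0$ are within~$\eps$
of~$\chi_-$, and those of the other loops are within~$\eps$ of~$\chi_+$. If
$c_1$ is real, we number them so that $\phi_1(0)$ lies between $\phi_2(0)$
and~$\phi_3(0)$.

We use \S\ref{ss:coding} with base parameter~$c_1$, and then \S\ref{s:series}.
We will choose a small~$\eta$, then a large~$N$, and then a large $i_0\ge N$.
The constants~$C$ depend on none of these three numbers.

\partn{1} \emph{First estimates.} By Lemma~\ref{l:slow} we have
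$\chicrit(c_1)>\chi$, so $a_k\le Ce^{-k/C}$ for $k\le N$. After time~$N$, each
nonzero symbol multiplies~$a_k$ by a factor in $[C^{-1},e^{-1/C}]$, and each
symbol~$0$ multiplies it by a factor in $[e^{1/C},C]$.

We claim that if $c=c_N(\omega)$, $k=N+jm$ and $\omega_{j+1}=1$, then
\begin{equation}\label{e:gain}
R_{k+m+1}1\ge a_k/C\quad\text{on }Y.
\end{equation}
Let $\psi_k:=\psi\circ\phi_{\omega_1,c}\circ\cdots\circ\phi_{\omega_j,c}$, where
$\psi$ is as in Lemma~\ref{l:gamma}. This branch sends $v_k$ to~$c$, and $v_k$
lies in the image of~$\phi_{1,c}$. Let $g$ be $\phi_{2,c}$ or $\phi_{3,c}$. In
the real case, choose it so that $\psi_k\circ g>c$ on the real line. For $x$
in~$Y$, the point $y:=\sqrt{\psi_k(g(x))-c}$ satisfies
$|y|\le CD_k^{-1/2}<\rho/2$. Its orbit avoids $B(0,r)$ until it reaches~$x$ at
time $k+m+1$, with a derivative of at most $CD_k^{1/2}$. This proves
\eqref{e:gain}.

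\partn{2} \emph{The itinerary.} For a finite word~$w$, put
\[
c(w):=c_N(w111\cdots),\qquad k(w):=N+m|w|,\qquad
\alpha(w):=a_{k(w)}(c(w)).
\]
We define words~$w_i$ by induction, and we write $k_i:=k(w_i)$,
$\alpha_i:=\alpha(w_i)$ and $h_i:=H_{c(w_i)}(0)$. Let $w_0$ be the empty word.
For large~$N$, the proof of Proposition~\ref{p:stability} shows that $h_0$ is
finite. Put $b_i:=(i+i_0)^2$, let $u_i$ be an arbitrary word of length~$b_i^2$
in the symbols $1,\dots,q$, and put
\[
w_{i+1}:=w_i\,1^{b_i}\,u_i\,0^{d_i},
\]
where $d_i\ge0$ is least such that $\alpha_{i+1}\ge\eta/h_i$. We prove by
induction that
\begin{equation}\label{e:growth}
\eta/h_i\le\alpha_{i+1}\le C\eta/h_i
\quad\text{and}\quad
(1+\eta/C)h_i\le h_{i+1}\le2h_i .
\end{equation}

Suppose \eqref{e:growth} holds for the indices smaller than~$i$, so that
$h_i\le2^ih_0$. We use part~2 of Lemma~\ref{l:coding} throughout. With $d_i=0$
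we would have $\alpha_{i+1}\le Ce^{-b_i/C}$, which is less than $\eta/h_i$ if
$i_0$ is large. So $d_i\ge1$, and the minimality of~$d_i$ gives the first half
of \eqref{e:growth}. Step~1 also gives $d_i\le Cb_i^2$, and hence
$k_{i+1}\le C(i+i_0)^5$.

If the itinerary of a parameter starts with~$w_{l+1}$, then
\begin{equation}\label{e:profile}
a_k\le C\alpha_le^{-(k-k_l)/C}+C\alpha_{l+1}e^{-(k_{l+1}-k)/C}
\quad\text{for }k_l\le k\le k_{l+1}.
\end{equation}
For $c(w_l)$, the first term alone bounds~$a_k$ for all $k\ge k_l$. In
particular, for the parameters $c:=c(w_i)$ and $c':=c(w_{i+1})$ we have
$a_k\le C$ for all~$k$, and hence $E_j\le C$ for all~$j$.

Put $H:=H_c$ and $n:=k_i+m\lfloor b_i/2\rfloor$. The itineraries of $c$ and~$c'$
agree up to time $k_i+mb_i$, so $D_n(c)|c-c'|\le Ce^{-b_i/C}$. By
Lemma~\ref{l:matching},
\[
\sum_{j\le n}|R_{j,c'}H-R_{j,c}H|\le Cn^2e^{-b_i/C}h_i .
\]
By Lemma~\ref{l:excursion}, \eqref{e:profile} and \eqref{e:gain},
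\[
\sum_{j>n}R_{j,c}1\le Ce^{-b_i/C},\qquad
\frac{\alpha_{i+1}}C\le\sum_{j>n}R_{j,c'}1\le C\alpha_{i+1}+Ce^{-b_i/C}.
\]
Since $H\asymp h_i$, it follows that
\[
\eta/C-e_i\le R_{c'}H-R_cH\le C\eta+e_i,
\qquad e_i:=C(i+i_0)^{10}\,2^ih_0\,e^{-b_i/C}.
\]
Choose $\eta$ so that $C\eta\le1/8$. Then choose $N$ so large that
Lemma~\ref{l:comparison} applies with the lower bound $\eta/(2C)$. Finally,
choose $i_0$ so that $e_i\le\eta/(2C)$ for all~$i$. Lemma~\ref{l:comparison}
then gives the second half of \eqref{e:growth}.

\partn{3} \emph{The limit.} Let $\omega$ be the limit of the words~$w_i$, and put
$c:=c_N(\omega)=\lim_ic(w_i)$. The numbers~$\alpha_i$ decay exponentially, and
$k_i$ grows like~$i^5$. So \eqref{e:profile} gives
\begin{equation}\label{e:moment}
\sum_kk\,a_k(c)^s<\infty\quad\text{for every }s>0 .
\end{equation}
For $k_i\le k\le k_{i+1}$ we have $|\log a_k|=O(i^4)=o(k)$. Therefore
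$\frac1k\log D_k(c)\to\chi$.

Since every $h_i$ is finite, the lower semicontinuity in P2 gives
$P_c^{\K}(t)\le p$. Suppose $H_c$ were finite. By \eqref{e:profile}, the tails
of $\sum_ka_k(c(w_i))$ are small uniformly in~$i$, so
$R_{c(w_i)}H_c\le R_cH_c+1/4$ for large~$i$. Then Lemma~\ref{l:comparison} gives
$h_i\le2H_c(0)$, which contradicts \eqref{e:growth}. So Lemma~\ref{l:critical}
applies. Let $\mu$ be the equilibrium state it provides.

The equality $P_c^{\K}(t)=-t\chi/2$ and Lemma~\ref{l:slow} give
$\chiinf^{\K}(c)=\chi/2$. Hence $s\mapsto P_c^{\K}(s)+s\chi/2$ is nonnegative
and nonincreasing, so it vanishes for $s\ge t$. For $s<t$, testing with~$\mu$
shows that it is at least $(t-s)h(\mu)/t$. Thus $c$ is in~$\cT^{\K}(t)$.

\partn{4} \emph{The dimension.} Choose the symbols of the words~$u_i$
independently and uniformly at random. Let $\nu_j$ be the number of these free
symbols among $\omega_1,\dots,\omega_j$. Then the cylinder of length~$j$
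containing~$\omega$ has probability~$q^{-\nu_j}$. The blocks~$1^{b_i}$ have
density zero, so
\[
j\chi\le(j-\nu_j)(\chi_-+\eps)+\nu_j(\chi_++\eps)+o(j).
\]
By part~2 of Lemma~\ref{l:coding}, the parameters coming from other cylinders of
length~$j$ are at distance at least $e^{-jm\chi-o(j)}$ from~$c$. So the lower
local dimension at~$c$ of the law of the parameter is at least
\[
\frac{h(\mu_+)-\eps}{\chi}\cdot\frac{\chi-\chi_--\eps}{\chi_+-\chi_-}.
\]
The mass distribution principle and $\eps\to0$ complete the proof. \qed

\subsection{Proof of Remark~\ref{r:real}}\label{ss:real}
The assertion on exactness follows from part~3 of Lemma~\ref{l:coding}, applied
at each perturbation. Let $c$ be one of the real parameters constructed for
$\K=\C$, and put $\chi:=\chicrit(c)$. No measure has exponent~$\chi/2$, since
it would give a second equilibrium state at~$t_*$. By Lemma~\ref{l:slow} and
$P_c^{\R}\le P_c^{\C}$, there is a least~$t$ in $(0,t_*]$ with
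$P_c^{\R}(t)=-t\chi/2$, and the equality persists beyond~$t$.

Apply \S\ref{s:series} with $c_1=c$, $\K=\R$ and $p=-t\chi/2$. If \eqref{e:star}
fails, then there is an equilibrium state at~$t$. Suppose that it holds. If $H$
were finite, we would have $RH\le H-1$. By \eqref{e:moment} and
Lemma~\ref{l:excursion}, we would still have $RH\le H-1/2$ for the operator~$R$
of the pair $(s,-s\chi/2)$, for $s<t$ close to~$t$. The Poincar\'e series of
that pair would then converge, which contradicts the minimality of~$t$. So
$H(0)=\infty$, and Lemma~\ref{l:critical} gives an equilibrium state.

In both cases the exponent of the equilibrium state is larger than~$\chi/2$, so
its entropy is positive and $P_c^{\R}$ is not differentiable at~$t$. As
in~\cite{CRL13}, uniqueness in the exact case follows from
\cite[Theorem~6]{Dob13}. \qed

\section{Typical parameters}\label{s:typical}
By the work of Avila and Moreira \cite{AM05a,AM05b}, almost every non-hyperbolic
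parameter~$c$ in $[-2,1/4]$ has the following properties.
\begin{itemize}
\item It is Collet--Eckmann.
\item The critical point is recurrent, and $|v_n|\ge n^{-2}$ for large~$n$.
\item The sequence $\frac1n\log D_n$ converges to the exponent~$\chi_c$ of the
absolutely continuous invariant measure.
\end{itemize}
We call such a parameter \emph{typical}, and we put $S_n(c):=\log D_n(c)-n\chi_c$.
Note that $|Df|\le4$ on $J_c\cap\R$.

\begin{propalph}\label{p:fluctuation}
For almost every typical~$c$, we have $S_n(c)<-\sqrt n$ for infinitely many~$n$.
\end{propalph}

We first deduce Theorem~\ref{t:typical} from this proposition and three lemmas.
The proposition is proved in \S\S\ref{ss:phase}, \ref{ss:parameter}.

\subsection{Proof of Theorem~\ref{t:typical}}
\begin{lemm}\label{l:window}
For each typical~$c$ there is $B>1$ such that the following hold for $n\ge B$.
\begin{enumerate}
\item[1.] $2n\chiinf^{\R}(c)\le\log D_n(c)+B\log n$.
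\item[2.] There is an interval $\Omega_n(c)$ centered at~$c$, of length at most
$e^{-n/B}$, on which $|\log D_n(\cdot)-\log D_n(c)|\le1$. The function $v_n$
maps it diffeomorphically, with distortion at most~$2$, onto an interval in
$J_c\cap\R$ of length at least~$n^{-B}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $W$ be an interval in $J_c\cap\R$. By P1, we have $|f^j(W)|\ge1/C$ for all
$j\ge C\log(C/|W|)$. Since $|Df|\le4$, it follows that $|f^j(W)|\ge|W|^C/C$ for
all $j\ge0$.

Put $\ell:=n^{-4}/\max_{j\le n}D_j$ and $W:=[c,c+\ell]$. For $j\le n$ we have
$|v_j|\ge n^{-2}/C$. By induction, $|f^j(W)|\le2n^{-4}$, and $f^j$ has
distortion $1+O(1/n)$ on~$W$. One of these intervals has length at least
$n^{-4}/2$. By the first paragraph,
\begin{equation}\label{e:size}
\ell D_n\asymp|f^n(W)|\ge n^{-C}.
\end{equation}

The interval $W':=[0,\sqrt\ell]$ lies in the central interval of~$\cA_c$, and
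$f(W')=W$. By \eqref{e:size}, the first paragraph and P3, we have
$f^{n+1+j}(W')\supset W'$ for some $j\le C\log n$. So $W'$ contains a point
fixed by $f^{n+1+j}$, with multiplier at most
$C\sqrt\ell\,D_n4^j\le n^CD_n^{1/2}$. This proves part~1.

Put $\Omega_n(c):=[c-\ell,c+\ell]$. We have
\[
v_j'(c')=Df_{c'}^j(c')\sum_{i=0}^j\frac1{Df^i_{c'}(c')}.
\]
By induction on $j\le n$, we get $|v_j(c')-v_j(c)|\le Cn^{-4}$ and
$Df^j_{c'}(c')/Df^j_c(c)=1+O(1/n)$ on $\Omega_n(c)$. So the sum above, with
$j=n$, converges uniformly to $\sum_{i\ge0}1/Df_c^i(c)$. This number is nonzero
by Levin's theorem \cite{Lev02}. Part~2 now follows from \eqref{e:size}, because
$I_c$ lies in the interior of the interval $J_c\cap\R$.
\end{proof}

\begin{lemm}\label{l:attained}
If $c$ is typical and $\chiinf^{\K}(c)<\chi_c/2$, then $\chiinf^{\K}(c)$ is
attained.
\end{lemm}
\begin{proof}
Fix $\chi'$ with $\chiinf^{\K}<\chi'<\chi_c/2$. For $x\ne0$ in~$J_c$, let $k$ be
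least with $|f^{k+1}(x)-v_k|>|v_k|/(k+2)^2$. As in Lemma~\ref{l:binding}, we have
$|f^{k+1}(x)-v_k|\asymp|x|^2D_k$ and $|Df^{k+1}(x)|\asymp|x|D_k$. So $k$ is
finite, it tends to infinity as $x\to0$, and
$|Df^{k+1}(x)|\ge(D_k|v_k|)^{1/2}/(C(k+2))$. Put $b(x):=k+1$. For small~$\delta$
and $0<|x|<\delta$, we thus have $|Df^{b(x)}(x)|\ge e^{b(x)\chi'}$ and
$b(x)\ge b_\delta$, where $b_\delta\to\infty$ as $\delta\to0$.

Take ergodic measures~$\mu_i$ with $\chi(\mu_i)\to\chiinf^{\K}$ that converge to
a measure~$\mu$. Cut a generic orbit of~$\mu_i$ into pieces, as follows. At a
point~$x$ with $|x|<\delta$, start a block of length~$b(x)$. At any other point,
make a single free step. Let $\nu$ be a limit, along the ends of the pieces, of
the part of the empirical measures that comes from the free steps. Then
$\nu\le\mu_i$ and $\nu(B(0,\delta))=0$, and
\[
\|f_*\nu-\nu\|\le2/b_\delta,\qquad
\chi(\mu_i)\ge\int\log|Df|\,d\nu+(1-\|\nu\|)\chi'.
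\]
Letting $i\to\infty$, we obtain a measure $\nu_\delta\le\mu$ with the same
properties, with $\chiinf^{\K}$ on the left side.

As $\delta\to0$, the measures~$\nu_\delta$ accumulate on an invariant
measure~$\nu$. The function $\log|Df|$ is $\mu$-integrable \cite{Prz93}, and
$\nu_\delta\le\mu$, so its integrals converge along the same subsequence. Hence
\[
\chiinf^{\K}\ge\int\log|Df|\,d\nu+(1-\|\nu\|)\chi'
\ge\|\nu\|\chiinf^{\K}+(1-\|\nu\|)\chi'.
\]
It follows that $\|\nu\|=1$ and that $\chi(\nu)=\chiinf^{\K}$.
\end{proof}

\begin{lemm}\label{l:key}
Let $c$ be typical, and assume that $f$ is topologically exact on~$I_c$ if
$\K=\R$. Then $P_c^{\K}(t)>-t\chi(\mu)$ for every ergodic measure~$\mu$ and every
real~$t$.
\end{lemm}
\begin{proof}
Put $\chi:=\chi(\mu)>0$, and take a generic backward orbit $(x_{-n})_{n\ge0}$
for the natural extension of~$\mu$. The critical orbit is infinite, so it has
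measure zero and does not contain~$x_0$. By Pesin theory, there is a small
disk~$B$ centered at~$x_0$ such that the branches~$\phi_n$ with
$\phi_n(x_0)=x_{-n}$ are defined on~$2B$, and such that the diameter of
$\phi_n(B)$ tends to~$0$. By Atkinson's recurrence theorem \cite{Atk76}, there is
a sequence of integers~$n$ along which $x_{-n}\to x_0$ and
$|D\phi_n|\asymp e^{-n\chi}$ on~$B$.

By exactness, there are two distinct branches of a common order~$M$, defined
near~$x_0$, that map~$x_0$ into $\frac12B\cap\K$. For each large~$n$ in the
sequence, one of them, say~$g_n$, satisfies $g_n\circ\phi_n\ne\phi_{n+M}$. The
branch $g_n\circ\phi_n$ maps~$B$ into a compact subset of~$B$, and its weight for
$p=-t\chi$ is bounded below independently of~$n$. If the chosen integers~$n$ are
more than~$M$ apart, these branches satisfy the first hypothesis of
Lemma~\ref{l:IFS}. Taking enough of them, we get $P_c^{\K}(t)>p$.
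\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:typical}]
For hyperbolic parameters the result is classical. For almost every typical~$c$,
Proposition~\ref{p:fluctuation} and part~1 of Lemma~\ref{l:window} give
$\chiinf^{\C}(c)\le\chiinf^{\R}(c)<\chi_c/2$. So Lemma~\ref{l:attained} proves
part~2. The supremum of the exponents is attained too, since $\log|Df|$ is upper
semicontinuous. By Lemma~\ref{l:key}, we get $P_c^{\K}(t)>\sup_\mu(-t\chi(\mu))$
for all~$t$. Part~1 then follows from P4.
\end{proof}

\subsection{Fluctuations in the dynamical interval}\label{ss:phase}
For typical~$c$, put $s_j^c(x):=\log|Df_c^j(x)|-j\chi_c$. We write $|\cdot|$ for
Lebesgue outer measure.

\begin{lemm}\label{l:phase}
Let $c$ be typical and $B>1$. There is~$C$ such that, for every $k\ge C$ and
every interval~$W$ in $J_c\cap\R$ with $|W|\ge k^{-B}$,
\begin{equation}\label{e:tight}
\bigl|\{x\in W:|s^c_k(x)|>a\sqrt k\}\bigr|\le Ca^{-2}|W|
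\quad\text{for }1\le a\le\sqrt k .
\end{equation}
Moreover, for every $A>0$ there is $\eta>0$ such that, for all large~$k$ and all
such intervals~$W$,
\begin{equation}\label{e:drop}
\bigl|\{x\in W:\min_{j\le k}s^c_j(x)<-A\sqrt k\}\bigr|\ge\eta|W| .
\end{equation}
\end{lemm}
\begin{proof}
We apply the inducing theorem of \cite{BLvS03} to the last renormalization
of~$f$. It gives an open interval $\Delta\ni0$ and an induced map $F=f^\tau$,
defined almost everywhere on~$\Delta$, whose branches are onto~$\Delta$. This
map is Gibbs--Markov, and $|\{\tau>n\}|\le Ce^{-n/C}$. It has an invariant
probability measure~$\nu$ whose density is bounded above and below. The function
$\Phi:=\log|DF|-\chi_c\tau$ has mean zero and satisfies $|\Phi|\le C\tau$. Write
$\Phi_j$ and~$\tau_j$ for the Birkhoff sums under~$F$. Since $\log|Df|<2$,
\begin{equation}\label{e:between}
\Phi_{j+1}-2\tau\circ F^j\le s_l\le\Phi_j+2\tau\circ F^j
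\quad\text{for }\tau_j\le l\le\tau_{j+1}.
\end{equation}
The transfer operator of~$F$ has a spectral gap \cite{AD01}. So
$\Phi=\Psi+u\circ F-u$, where $u$ is bounded and the functions $\Psi\circ F^j$
are reverse martingale differences in~$L^2(\nu)$. Doob's inequality gives
$\nu\{\max_{j\le k}|\Phi_j|>a\sqrt k\}\le Ca^{-2}$. Moreover, $\Phi_j/\sqrt j$
converges in law to a centered Gaussian of variance $\int\Psi^2\,d\nu$.

We claim that this variance is positive. Otherwise the sums~$\Phi_j$ are
uniformly bounded. By \eqref{e:between} and Birkhoff's theorem, there is
then~$C$ such that, for almost every~$x$ in~$\Delta$, the integers~$l$ with
$|s_l(x)|\le C$ have lower density larger than~$1/2$. Since
$s_{n+l}(x)=s_n(x)+s_l(f^n(x))$, it follows that $|s_n|\le2C$ almost everywhere
on $\Delta\cap f^{-n}(\Delta)$. But $f^n(0)$ is in~$\Delta$ for some $n\ge1$,
and $s_n(x)\to-\infty$ as $x\to0$. This contradiction proves the claim.

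Apart from a set of measure $O(1/k)$, we have $\tau\circ F^j\le\sqrt k/4$ for
all $j\le k$. So \eqref{e:between} and Doob's inequality give \eqref{e:tight}
for the measure~$\nu$, at all times between $k/2$ and~$k$. The central limit
theorem at $j=\lfloor k/(4\int\tau\,d\nu)\rfloor$, together with the law of
large numbers for~$\tau$, gives \eqref{e:drop} for~$\nu$, with times at most
$k/2$.

It remains to pass from~$\nu$ to~$W$. Take a nice interval~$\Delta'$ with
$0\in\Delta'\subset\Delta$. By Ma\~n\'e's theorem for interval maps
\cite{dMvS93}, the first entry map from $J_c\cap\R$ to~$\Delta'$ has full
branches, bounded distortion and exponential tails. Compose it with~$F^m$, where
$m:=\lfloor k^{1/5}\rfloor$. The domains of the branches onto~$\Delta$ of the
composition have length at most $Ce^{-m/C}$. Those of total time at most~$m^2$
cover $J_c\cap\R$, except for a set of measure at most $Ce^{-m/C}$. So the ones
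contained in~$W$ fill all of~$W$ except for a proportion~$1/k$. On each of them,
the initial part of the orbit contributes $O(k^{2/5})$ to the sums~$s_j$, and
the normalized Lebesgue measure is mapped to a measure comparable to~$\nu$. Both
estimates follow.
\end{proof}

\subsection{Proof of Proposition~\ref{p:fluctuation}}\label{ss:parameter}
Suppose that the proposition is false. By countable subadditivity, there are
$B>1$ and a set~$E$ of typical parameters with $|E|>0$, such that for every~$c$
in~$E$:
\begin{itemize}
\item $S_n(c)\ge-\sqrt n$ for all $n\ge B$;
\item Lemma~\ref{l:window} holds with the constant~$B$;
\item \eqref{e:tight} holds for the exponent~$2B$, with a constant independent
of~$c$.
\end{itemize}
In what follows, the constants depend only on~$E$. For large~$n$, put
$k=k(n):=\lfloor n/(10B)\rfloor$.

\partn{1} \emph{Nearby parameters.} Let $c$ and~$c'$ in~$E$ satisfy
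$|c-c'|\le e^{-10k}$, and let $x$ in $J_c\cap\R$ satisfy $|s_k^c(x)|\le k$. Then
$|Df_c^k(x)|\ge e^{-k}$, so $|f_c^j(x)|\ge(4e)^{-k}/2$ for $j<k$. On the other
hand, $|f_{c'}^j(x)-f_c^j(x)|\le5^j|c-c'|$. Therefore
\begin{equation}\label{e:shadow}
\bigl|\log|Df^j_{c'}(x)|-\log|Df^j_c(x)|\bigr|\le1\quad\text{for }j\le k .
\end{equation}
Apply \eqref{e:tight} to both parameters, with $W=[-1/2,1/2]$ and with a large
constant~$a$. We find a point~$x$ at which both $s_k^c$ and~$s_k^{c'}$ are
$O(\sqrt k)$. So \eqref{e:shadow} gives $|\chi_c-\chi_{c'}|\le C/\sqrt k$.

Now let $c$ be in~$E$, let $c'$ be in $E\cap\Omega_n(c)$, and put $x:=v_n(c')$.
If $|s_k^c(x)|\le k$, then the estimates above give, for $j\le k$,
\begin{equation}\label{e:transfer}
S_{n+j}(c')=S_n(c')+s_j^c(x)+O(\sqrt k),\qquad
S_n(c')=S_n(c)+O(\sqrt n).
\end{equation}

\partn{2} \emph{An upper bound along a subsequence.} Cover~$E$ by countably many
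of the intervals $\Omega_n(c)$, with $c$ in~$E$, with bounded overlap. In each of
them, apply \eqref{e:tight} to $W=v_n(\Omega_n(c))$, and use
\eqref{e:transfer}. For $1\le a\le\sqrt k$ we get
\begin{equation}\label{e:increment}
\bigl|\{c'\in E:S_{n+k}(c')-S_n(c')>Ca\sqrt k\}\bigr|\le Ca^{-2}.
\end{equation}
This also holds for $a>\sqrt k$, because $S_{n+k}-S_n\le2k$.

Fix a large~$n_0$ and put $n_{i+1}:=n_i+k(n_i)$. This sequence grows
geometrically. Given $I$ and $a\ge1$, apply \eqref{e:increment} at each~$n_i$
with $i<I$, replacing $a$ by $a(n_I/n_i)^{1/4}$. Summing the resulting geometric
series, we get
\[
\bigl|\{c'\in E:S_{n_I}(c')>Ca\sqrt{n_I}+2n_0\}\bigr|\le Ca^{-2}.
\]
Fix~$a$ so that the right side is less than $|E|/2$. Outer measure is continuous
along increasing unions. So for some~$A$, the parameters of~$E$ with
$S_{n_I}>A\sqrt{n_I}$ for all large~$I$ have outer measure at most $|E|/2$. By
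the Lebesgue density theorem, there is thus a point~$c$ of~$E$ at which $E$ has
outer density~$1$, and such that $S_n(c)\le A\sqrt n$ for infinitely many~$n$.

\partn{3} \emph{The contradiction.} Let $A'$ be large, and let $n$ be one of
these integers. Apply \eqref{e:drop} with~$A'$, and \eqref{e:tight} with
$a=\sqrt k$, to $W=v_n(\Omega_n(c))$. Consider the parameters~$c'$ in
$\Omega_n(c)$ for which $x=v_n(c')$ satisfies $|s_k^c(x)|\le k$, and
$s_j^c(x)<-A'\sqrt k$ for some $j\le k$. They form a measurable set, which fills
a proportion of $\Omega_n(c)$ that is bounded below as $n\to\infty$. For
large~$n$, this set therefore contains a parameter~$c'$ of~$E$. By
\eqref{e:transfer},
\[
S_{n+j}(c')\le(A+C)\sqrt n-A'\sqrt k<-\sqrt{n+j},
\]
provided that $A'$ is large enough in terms of $A$, $B$ and~$C$. This contradicts
the definition of~$E$. \qed

\end{document}
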